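\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\begin{document}

\title[Locally Compact Groups of Finite Morley Rank]{Locally Compact Simple Groups of Finite Morley Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove the Cherlin--Zilber conjecture for uncountable $\sigma$-compact locally compact groups: if such a group is simple and has finite Morley rank, then it is a complex algebraic group with its usual topology. No relation between the topology and the definable sets is assumed. The main case is that of totally disconnected groups, and we show that it does not occur. First we prove that a non-discrete, topologically simple, totally disconnected locally compact group with bounded chains of centralisers has an open pro-$p$ subgroup. This applies to all stable groups of that kind. We then turn finiteness of the Morley rank into a growth inequality for this subgroup, which makes the group $p$-adic analytic and leads to a contradiction.
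\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study simple groups of finite Morley rank which carry a locally compact group topology. Morley rank is a dimension on definable sets, modelled on the dimension of algebraic varieties. The central problem about groups of finite rank goes back to Cherlin \cite{Cherlin} and Zilber \cite{Zilber}.

\begin{conjecture}[Cherlin--Zilber]\label{CZ}
An infinite simple group of finite Morley rank is an algebraic group over an algebraically closed field.
\end{conjecture}

This is known for groups with an infinite elementary abelian $2$-subgroup by the work of Alt{\i}nel, Borovik and Cherlin \cite{ABC}, and for groups of rank at most $3$ by the work of Cherlin and Fr\'econ \cite{Cherlin,Frecon}. Poizat \cite{Poizat-linear} proved it for groups which are definably linear over a field of positive characteristic. Very little is known about groups without involutions.

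The analogous conjecture for strongly minimal sets was refuted by Hrushovski \cite{Hru}. His method, amalgamation governed by a predimension inequality, later produced other exotic structures of finite rank, such as bad fields \cite{BHMW}. One may hope to obtain a counterexample to Conjecture \ref{CZ} in the same way. Zilber has suggested that structures of this kind should have natural models in classical mathematics (see, for instance, \cite{Zilber-bicoloured}). For a simple group the obvious place to look for such a model is among the locally compact groups. The discrete topology carries no information, so the question is as follows.

\begin{question}\label{main-question}
Which simple groups of finite Morley rank admit a non-discrete locally compact group topology? Can a counterexample to Conjecture \ref{CZ} admit one?
\end{question}

We answer this for $\sigma$-compact topologies, and so in particular for second countable and for compactly generated ones. Note that a $\sigma$-compact locally compact group is non-discrete if and only if it is uncountable.

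\begin{theorem}\label{thm-intro}
Let $G$ be an uncountable $\sigma$-compact locally compact group. If $G$ is simple and has finite Morley rank, then it is isomorphic, as a topological group, to the group of complex points of a simple algebraic group of adjoint type.
\end{theorem}

Here $G$ may have any additional structure, and its definable sets need not be closed or even measurable. There is no hypothesis on the rank, on involutions or on linear representations.

The connected case is essentially known. Such a group is a Lie group, and simple real Lie groups were analysed by Nesin and Pillay \cite{NP} in the compact case and by Peterzil, Pillay and Starchenko \cite{PPS} in general. The content of Theorem \ref{thm-intro} is that $G$ cannot be totally disconnected. As far as we know, this case has not been treated before. The closest earlier result is due to Macpherson and Tent \cite{MT}, who related the NIP property of profinite groups to $p$-adic analyticity. They work in a language in which a basis of open subgroups is uniformly definable. In our situation no proper open subgroup is definable, and we have to recover the analytic structure from the group operation alone.

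The first step needs much less than finite Morley rank, and it does not need $\sigma$-compactness.

\begin{theorem}\label{thm-intro-2}
Let $G$ be a non-discrete, topologically simple, totally disconnected locally compact group. If there is a finite bound on the lengths of chains of centralisers in $G$, for instance if $G$ is stable, then $G$ has an open pro-$p$ subgroup for some prime $p$.
\end{theorem}

Its proof combines Reid's local Sylow theory \cite{Reid} with a theorem of Khukhro \cite{Khukhro} on soluble groups. A conclusion of the same kind was obtained by Shumyatsky, Zalesskii and Zapata \cite{SZZ} for profinite groups in which all centralisers of non-trivial elements are abelian.

The second step compares two notions of dimension. Zilber's indecomposability theorem writes $G$ as a product of finitely many divisible abelian subgroups. We show that each of them has finite $p$-adic dimension, and deduce an inequality
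\[
\log_p |U:\overline{U^{p^j}}|\leq sj+c \qquad (j\geq 1)
\]
for an open pro-$p$ subgroup $U$. By the theory of Lazard, Lubotzky and Mann, $G$ is then a $p$-adic Lie group. Finally, $\omega$-stability provides so many roots in $G$ that its Lie algebra must be nilpotent, and this is incompatible with simplicity.

We do not settle Conjecture \ref{CZ} itself. Our results say nothing about countable groups, and for totally disconnected groups which are not $\sigma$-compact we only obtain Theorem \ref{thm-intro-2}.

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}
\subsection*{Outline of the paper}
In Section \ref{prelim} we state the results from model theory and group theory that we use. Section \ref{one-prime} contains the proof of Theorem \ref{thm-intro-2}. In Section \ref{dimension} we establish the growth inequality and rule out totally disconnected groups. In Section \ref{conclusion} we deal with connected groups, prove Theorem \ref{thm-intro} and draw some consequences.

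\subsection*{Notation and conventions}
\begin{itemize}
\item Topological groups are Hausdorff. The word \emph{connected} refers to the topology. A definable group is \emph{definably connected} if it has no proper definable subgroup of finite index.
\item \emph{Simple} means simple as an abstract group. A group is \emph{topologically simple} if it has no proper non-trivial closed normal subgroup.
\item We write $x^g=g^{-1}xg$. The centraliser and normaliser of $X$ in $H$ are $C_H(X)$ and $N_H(X)$.
\item The $i$-th derived subgroup of $H$ is $H^{(i)}$, with $H^{(0)}=H$. For a positive integer $n$, the subgroup generated by the $n$-th powers is $H^n$. A bar over a subgroup denotes its closure.
\item A profinite group is \emph{$r$-generated} if it has a dense subgroup generated by $r$ elements.
\end{itemize}
\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Preliminaries}\label{prelim}

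In this section we collect the published results on which the proofs depend.

\subsection{Stable groups}

\begin{definition}
A group $G$ has \emph{finite $c$-dimension} if there is a bound on the lengths of strictly decreasing chains of centralisers of subsets of $G$. The least bound is the \emph{$c$-dimension} of $G$.
\end{definition}

The $c$-dimension of a subgroup is at most that of the group. In a group of finite $c$-dimension every non-empty family of centralisers has a maximal member.

\begin{fact}[{\cite{BS}, \cite[Chapter 1]{Poizat}}]\label{chains}
A stable group has finite $c$-dimension. An $\omega$-stable group has no infinite strictly descending chain of definable subgroups. Groups of finite Morley rank are $\omega$-stable.
\end{fact}

\begin{fact}[{Zilber \cite{Zilber}, see \cite[Chapter 2]{Poizat}}]\label{zilber}
Let $G$ be an infinite simple group of finite Morley rank.
\begin{enumerate}
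\item If $D\neq 1$ is a definable and definably connected subgroup, then $G=D^{g_1}\cdots D^{g_N}$ for some $g_1,\ldots,g_N\in G$.
\item The theory of $G$ in the language of groups is uncountably categorical.
\end{enumerate}
\end{fact}

The following standard observation will supply the roots that we need.

\begin{lemma}\label{roots}
Let $G$ be an $\omega$-stable group, let $a\in G$ and put $A=C_G(C_G(a))$. Then $A$ is a definable abelian subgroup containing $a$, and $A^n$ is divisible for some $n\geq 1$. In particular, $a^n$ has an $m$-th root in $G$ for every $m\geq 1$.
\end{lemma}

\begin{proof}
The group $A$ is the centre of $C_G(a)$. The definable subgroups $A^{m!}$ form a descending chain, which is eventually equal to $A^n$ for some $n$. For every $m\geq 1$ the group $A^{nm}$ contains all late terms of the chain, so $A^{nm}=A^n$.
\end{proof}

\subsection{Finite and profinite groups}

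\begin{fact}[Khukhro \cite{Khukhro}]\label{khukhro}
The derived length of a finite soluble group is bounded in terms of its $c$-dimension.
\end{fact}

\begin{fact}[Thompson \cite{Thompson}]\label{thompson}
The order of a non-soluble finite group is divisible by $6$ or by $10$.
\end{fact}

Indeed, such a group has a minimal simple section. By Thompson's classification this section is $\PSL_3(3)$, a group $\PSL_2(q)$ or a Suzuki group.

\begin{fact}[Zelmanov \cite{Zelmanov}]\label{zelmanov}
A pro-$p$ group in which every element has finite order is locally finite.
\end{fact}

We also use Sylow and Hall theory for profinite groups.

\begin{fact}[{\cite[\S 2.3]{RZ}}]\label{hall}
Let $U$ be a profinite group and $\pi$ a set of primes. Suppose that $\pi$ consists of one prime or that $U$ is prosoluble. Then $U$ has Hall $\pi$-subgroups, any two of them are conjugate, and every pro-$\pi$ subgroup is contained in one. If $S$ is a Hall $\pi$-subgroup and $N$ is a closed normal subgroup, then $S\cap N$ and $SN/N$ are Hall $\pi$-subgroups of $N$ and $U/N$ respectively.
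\end{fact}

\subsection{Locally compact groups}

By van Dantzig's theorem, the compact open subgroups of a totally disconnected locally compact group form a basis at the identity. They are profinite, and they are infinite unless the group is discrete. We will use the Baire category theorem and the open mapping theorem \cite[Theorem 5.29]{HR}. The latter says that a continuous surjective homomorphism between $\sigma$-compact locally compact groups is open.

\begin{fact}[{\cite[Theorem 3.16 and Corollary 8.33]{DDMS}}]\label{lazard}
Let $U$ be a finitely generated pro-$p$ group. Suppose there are constants $c$ and $s$ with $|U:\overline{U^{p^j}}|\leq cp^{sj}$ for all $j\geq1$. Then every topological group containing $U$ as an open subgroup is a Lie group over $\mathbb{Q}_p$.
\end{fact}

\begin{fact}[{\cite[Chapter III]{Bourbaki}}]\label{lie}
Let $G$ be a Lie group over $\mathbb{Q}_p$ with Lie algebra $\mathfrak{g}$. The adjoint representation $\Ad:G\to\GL(\mathfrak{g})$ satisfies $\Ad(\exp X)=\exp(\ad X)$ for all $X$ near $0$. If $\mathfrak{g}$ is nilpotent then $G$ has an open nilpotent subgroup.
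\end{fact}

\section{Centralisers in totally disconnected groups}\label{one-prime}

In this section we prove Theorem \ref{thm-intro-2}. The idea is that an infinite Sylow or Hall subgroup of a compact open subgroup cannot be soluble, whereas away from one prime such subgroups are approximated by finite groups of bounded derived length.

\begin{assumption}
Throughout this section $G$ is a non-discrete, topologically simple, totally disconnected locally compact group of finite $c$-dimension. Using Fact \ref{khukhro}, we fix $f$ such that every finite soluble subgroup of $G$ has derived length at most $f$.
\end{assumption}

Observe that $G$ has trivial centre. Otherwise it would be abelian, and a small compact open subgroup would be a proper non-trivial closed normal subgroup.

\subsection{Subgroups with dense commensurator}

\begin{definition}
An element $h\in G$ \emph{commensurates} a compact subgroup $S$ if $S\cap S^h$ is open in both $S$ and $S^h$. The group of all such $h$ is the \emph{commensurator} of $S$.
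\end{definition}

The commensurator of a compact open subgroup is $G$. For Sylow subgroups the next lemma is due to Reid \cite{Reid}, and the same argument works for Hall subgroups.

\begin{lemma}\label{dense}
Let $U\leq G$ be compact and open, and let $\pi$ be a set of primes. Suppose that $\pi$ consists of one prime or that $U$ is prosoluble. Then every Hall $\pi$-subgroup $S$ of $U$ has dense commensurator.
\end{lemma}

\begin{proof}
Let $g\in G$ and let $V$ be an open normal subgroup of $U$. We find an element of $gV$ which commensurates $S$.

Choose an open normal subgroup $W$ of $U$ with $W^g\leq V$. Then $(S\cap W)^g$ is a Hall $\pi$-subgroup of $W^g$. By Fact \ref{hall} it lies in $(S\cap V)^v$ for some $v\in V$. Now $(S\cap V)^v\cap W^g$ is a pro-$\pi$ subgroup of $W^g$ containing $(S\cap W)^g$, so the two are equal. Hence $(S\cap W)^g$ is open in $(S\cap V)^v$. For $h=gv^{-1}$ the group $(S\cap W)^h$ is therefore open in $S$ as well as in $S^h$.
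\end{proof}

\begin{proposition}\label{insoluble}
Let $S\leq G$ be an infinite compact subgroup with dense commensurator. Then $C_G(T)=1$ for every open subgroup $T$ of $S$, and $S$ is not soluble.
\end{proposition}

\begin{proof}
Fix $i\geq 0$. Choose an open subgroup $T_0$ of $S$ for which $C_i:=C_G(T_0^{(i)})$ is maximal. Then $C_G(T^{(i)})=C_i$ for every open $T\leq T_0$. Intersecting with $T_0$, we see that $C_G(T^{(i)})\leq C_i$ for every open $T\leq S$.

Suppose $h$ commensurates $S$, and put $T=T_0\cap hT_0h^{-1}$. Both $T$ and $T^h$ are open subgroups of $T_0$, so
\[
C_i^h=C_G\big((T^h)^{(i)}\big)=C_i.
\]
Since $C_i$ is closed, its normaliser is closed, and we have just shown that this normaliser is dense. Thus $C_i$ is normal, and $C_i=1$ or $C_i=G$. As $G$ has trivial centre, $C_i=G$ holds if and only if $T^{(i)}=1$ for some open $T\leq S$.

We show by induction that $C_i=1$ for all $i$. For $i=0$ this holds because $S$ is infinite. Assume $C_i=1$. For each open $T\leq S$ the group $T^{(i)}$ is then non-trivial and has trivial centraliser, so it is non-abelian. Hence $T^{(i+1)}\neq 1$ for every such $T$, which gives $C_{i+1}=1$. Both assertions follow.
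\end{proof}

\begin{corollary}\label{no-open-soluble}
No open subgroup of $G$ is soluble.
\end{corollary}

\begin{proof}
Such a subgroup would contain a soluble compact open subgroup.
\end{proof}

\subsection{Reduction to one prime}

Fix a compact open subgroup $U$ of $G$.

\begin{lemma}\label{coprime}
Let $p\neq q$ be primes. Let $P\leq U$ be a closed pro-$p$ subgroup with $C_G(P)=1$, and let $Q\leq N_U(P)$ be a closed pro-$q$ subgroup. Then $Q$ is finite.
\end{lemma}

\begin{proof}
Choose an open subgroup $Q_0$ of $Q$ with $C_G(Q_0)$ maximal. Let $N$ be an open normal subgroup of $U$, and put $M=P\cap N$ and $Q_1=Q_0\cap N$. Then $C_G(Q_1)=C_G(Q_0)$ and $[P,Q_1]\leq M$.

Take $x\in P$. Both $Q_1$ and $Q_1^x$ are Sylow $q$-subgroups of $Q_1M$, so $Q_1^x=Q_1^m$ for some $m\in M$. The element $y=xm^{-1}$ lies in $P$ and normalises $Q_1$. Therefore $[y,Q_1]\leq P\cap Q_1=1$, and so $y\in C_P(Q_0)$.

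This shows that $P=C_P(Q_0)(P\cap N)$ for every $N$. Since $C_P(Q_0)$ is closed, it equals $P$. Thus $Q_0\leq C_G(P)=1$, and $Q$ is finite.
\end{proof}

\begin{lemma}\label{at-most-one}
There is at most one prime $p$ for which the Sylow $p$-subgroups of $U$ are infinite.
\end{lemma}

\begin{proof}
Suppose $S$ is an infinite Sylow $p$-subgroup of $U$, and let $q\neq p$. Let $N$ be an open normal subgroup of $U$ and put $P=S\cap N$. By Lemma \ref{dense} and Proposition \ref{insoluble} we have $C_G(P)=1$.

As $P$ is a Sylow $p$-subgroup of $N$, the Frattini argument gives $U=N_U(P)N$. Hence a Sylow $q$-subgroup $Q$ of $N_U(P)$ maps onto a Sylow $q$-subgroup of $U/N$. By Lemma \ref{coprime} the group $Q$ is finite, so its derived length is at most $f$.

Now let $R$ be a Sylow $q$-subgroup of $U$. We have shown that $R^{(f)}\leq N$ for every $N$, so $R$ is soluble. By Lemma \ref{dense} and Proposition \ref{insoluble} it is finite.
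\end{proof}

\begin{theorem}\label{pro-p}
The group $G$ has an open pro-$p$ subgroup for some prime $p$.
\end{theorem}

\begin{proof}
By Lemma \ref{at-most-one} there is a prime $p$ such that the Sylow $q$-subgroups of $U$ are finite for all $q\neq p$. Choose an open normal subgroup $V$ of $U$ which meets a Sylow $q$-subgroup of $U$ trivially for each $q\in\{2,3,5\}\setminus\{p\}$. The order of a finite continuous quotient of $V$ is then divisible by at most one of $2$, $3$ and $5$. By Fact \ref{thompson}, $V$ is prosoluble.

Let $H$ be a Hall $p'$-subgroup of $V$. All Sylow subgroups of $H$ are finite. Given an open normal subgroup $N$ of $H$, let $\pi$ be the finite set of primes dividing $|H/N|$, and let $F$ be a Hall $\pi$-subgroup of $H$. The order of $F$ is the product of the orders of finitely many Sylow subgroups. Thus $F$ is a finite soluble group, and it maps onto $H/N$. It follows that $H^{(f)}\leq N$ for every $N$, so $H$ is soluble.

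By Lemma \ref{dense}, applied to $V$, and Proposition \ref{insoluble}, the group $H$ is finite. A Sylow $p$-subgroup of $V$ is closed and has index $|H|$, so it is open.
\end{proof}

Together with Fact \ref{chains}, this proves Theorem \ref{thm-intro-2}. We record one more consequence.

\begin{corollary}\label{infinite-order}
Every open pro-$p$ subgroup of $G$ contains an element of infinite order.
\end{corollary}

\begin{proof}
Otherwise it is locally finite by Fact \ref{zelmanov}. Its finitely generated subgroups are then finite $p$-groups, of derived length at most $f$. So it is soluble, contrary to Corollary \ref{no-open-soluble}.
\end{proof}

\section{Morley rank and $p$-adic dimension}\label{dimension}

In this section we show that a non-discrete, $\sigma$-compact, totally disconnected locally compact group cannot be a simple group of finite Morley rank.

\subsection{Divisible subgroups}

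Definable subgroups need not be closed. However, centralisers are both definable and closed, and the subgroups we need are continuous images of centralisers.

\begin{lemma}\label{small-divisible}
Let $G$ be an $\omega$-stable, $\sigma$-compact locally compact group with an open pro-$p$ subgroup $U$. Suppose that $U$ contains an element of infinite order. Then $G$ has a non-trivial definable divisible abelian subgroup $D$ which contains a finitely generated pro-$p$ subgroup $W$ of countable index.
\end{lemma}

\begin{proof}
Let $a\in U$ have infinite order, and take $A$ and $n$ as in Lemma \ref{roots}. The group $D=A^n$ is definable and divisible, and it contains $a^n\neq 1$.

The subgroups $A$ and $A[n]=\{x\in A:x^n=1\}$ are closed. Hence $B=A/A[n]$ is a $\sigma$-compact locally compact group. The $n$-th power map induces a continuous bijective homomorphism $\varphi:B\to D$, so $B$ is divisible. Thus the $p$-th power map of $B$ is continuous and surjective, and therefore open.

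Let $B_0$ be the image of $A\cap U$ in $B$. It is an open abelian pro-$p$ subgroup, and its index is countable because $B$ is $\sigma$-compact. By the previous paragraph $B_0^p$ is open. This is the Frattini subgroup of $B_0$, so $B_0$ is finitely generated. We can take $W=\varphi(B_0)$.
\end{proof}

\subsection{The growth inequality}

The next lemma passes from a product of subgroups scattered through $G$ to a product of subgroups of a given open subgroup.

\begin{lemma}\label{growth}
Let $G$ be a topological group with an open pro-$p$ subgroup $U$. Let $W_1,\ldots,W_N\leq G$ be $r$-generated abelian pro-$p$ subgroups such that the set $X=W_1\cdots W_N$ has non-empty interior. Then there is a constant $c$ such that
\begin{equation}\label{ineq}
|U:\overline{U^{p^j}}|\leq c\,p^{rNj}\qquad\text{for all }j\geq 1.
\end{equation}
\end{lemma}

\begin{proof}
The set $X$ is compact, so it meets only finitely many cosets $xU$. Hence
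\[
U_0=\bigcap_{x\in X}xUx^{-1}
\]
is an open subgroup. Put $Y_i=W_i\cap U_0$. This group has finite index in $W_i$. Being an open subgroup of an $r$-generated abelian pro-$p$ group, it is $r$-generated.

Choose a finite set $T_i$ with $W_i=T_iY_i$. For $t_i\in T_i$ and $y_i\in Y_i$ we have
\[
t_1y_1\,t_2y_2\cdots t_Ny_N=(t_1\cdots t_N)\;y_1^{\,t_2\cdots t_N}\,y_2^{\,t_3\cdots t_N}\cdots y_N.
\]
Each product $t_{i+1}\cdots t_N$ belongs to $X$, so $Z_i=Y_i^{\,t_{i+1}\cdots t_N}$ is contained in $U$. Thus $X$ is a finite union of translates of compact sets of the form $Z_1\cdots Z_N$, where the $Z_i$ are $r$-generated abelian subgroups of $U$. One of these sets has non-empty interior. By compactness, $U$ is covered by finitely many of its translates, say $c$ of them.

The image of $Z_i$ in $U/\overline{U^{p^j}}$ is abelian, $r$-generated and of exponent dividing $p^j$. Its order is therefore at most $p^{rj}$, and \eqref{ineq} follows.
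\end{proof}

\begin{proposition}\label{analytic}
Let $G$ be a simple group of finite Morley rank with a non-discrete, $\sigma$-compact, totally disconnected locally compact group topology. Then $G$ is a Lie group over $\mathbb{Q}_p$ for some prime $p$.
\end{proposition}

\begin{proof}
By Fact \ref{chains} the results of Section \ref{one-prime} apply to $G$. By Theorem \ref{pro-p} and Corollary \ref{infinite-order}, there is an open pro-$p$ subgroup $U$ containing an element of infinite order. Take $D$ and $W$ as in Lemma \ref{small-divisible}.

A divisible group has no proper subgroup of finite index, so $D$ is definably connected. By Fact \ref{zilber} we have $G=D^{g_1}\cdots D^{g_N}$ for some $g_i\in G$. Each factor $D^{g_i}$ is a countable union of left cosets of $W^{g_i}$. Moving the coset representatives to the left, we see that $G$ is a countable union of compact sets
\[
hW^{h_1}\cdots W^{h_N}\qquad (h,h_1,\ldots,h_N\in G).
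\]
By the Baire category theorem one of them has non-empty interior. Lemma \ref{growth} now gives \eqref{ineq}.

The Frattini subgroup of $U$ contains $\overline{U^p}$, which has finite index by the case $j=1$. So $U$ is finitely generated, and Fact \ref{lazard} applies.
\end{proof}

\subsection{Roots in $p$-adic Lie groups}

\begin{proposition}\label{nilpotent}
An $\omega$-stable Lie group over $\mathbb{Q}_p$ has an open nilpotent subgroup.
\end{proposition}

\begin{proof}
Let $G$ be such a group, with Lie algebra $\mathfrak{g}$ of dimension $d$. We may assume $d\geq1$. The field $\mathbb{Q}_p$ has only finitely many extensions of degree at most $d$ in a fixed algebraic closure. Their compositum $L$ is a finite extension of $\mathbb{Q}_p$, and it contains the eigenvalues of every element of $\GL(\mathfrak{g})$. The group $L^\times$ is a product of $\mathbb{Z}$ and a profinite group. Hence $1$ is its only element which is an $m$-th power for every $m$.

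Let $a\in G$. By Lemma \ref{roots}, some power $a^n$ has an $m$-th root in $G$ for every $m$. Each eigenvalue of $\Ad(a^n)$ is therefore an $m$-th power in $L^\times$ for every $m$, and so equals $1$. Thus all eigenvalues of $\Ad(a)$ are roots of unity.

Now take $X\in\mathfrak{g}$ so small that $\Ad(\exp X)=\exp(\ad X)$, and that the eigenvalues of $\ad X$ lie in a disc about $0$ on which the $p$-adic exponential is an injective homomorphism. If $\lambda$ is one of these eigenvalues, then $\exp(\lambda)$ is a root of unity. Hence $\lambda=0$, and $\ad X$ is nilpotent.

Every element of $\mathfrak{g}$ is a scalar multiple of such an $X$. By Engel's theorem $\mathfrak{g}$ is nilpotent, and we conclude by Fact \ref{lie}.
\end{proof}

\begin{theorem}\label{no-tdlc}
A $\sigma$-compact, totally disconnected locally compact group which is simple and has finite Morley rank is discrete, and hence countable.
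\end{theorem}

\begin{proof}
Suppose it is not discrete. By Propositions \ref{analytic} and \ref{nilpotent} it has an open nilpotent subgroup. This contradicts Corollary \ref{no-open-soluble}.
\end{proof}

\section{The main theorem}\label{conclusion}

\subsection{Connected groups}

The following proposition can be deduced from \cite{PPS}. We include a short argument which counts automorphisms instead. It uses Freudenthal's theorem \cite{Freudenthal} (see also \cite{Kramer}) that every automorphism of a connected real Lie group with absolutely simple Lie algebra is continuous.

\begin{proposition}\label{connected}
Let $G\neq 1$ be a connected locally compact group which is simple and has finite Morley rank. Then $G$ is isomorphic, as a topological group, to the group of complex points of a simple algebraic group of adjoint type.
\end{proposition}

\begin{proof}
By the Gleason--Yamabe theorem \cite[\S 4.6]{MZ}, every neighbourhood of the identity contains a compact normal subgroup with Lie quotient. So $G$ is a Lie group. Since $G$ is simple, its Lie algebra $\mathfrak{g}$ is simple and $G$ is the adjoint group of $\mathfrak{g}$. If $\mathfrak{g}$ is a complex Lie algebra regarded as a real one, we are done.

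Otherwise $\mathfrak{g}$ is absolutely simple. Then every automorphism of $G$ is continuous, and there are at most $2^{\aleph_0}$ of them. On the other hand, $G$ has cardinality $2^{\aleph_0}$, and by Fact \ref{zilber} its theory as a group is uncountably categorical. So $G$ is saturated, and it has $2^{2^{\aleph_0}}$ automorphisms. This is a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-intro}]
The identity component of $G$ is a normal subgroup, so $G$ is either connected or totally disconnected. As $G$ is uncountable, Theorem \ref{no-tdlc} excludes the second case. In the first case we apply Proposition \ref{connected}.
\end{proof}

Complex simple groups of adjoint type do satisfy the hypotheses of Theorem \ref{thm-intro}. We therefore get the following answer to Question \ref{main-question} for $\sigma$-compact topologies.

\begin{corollary}
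For a simple group $G$ of finite Morley rank the following are equivalent.
\begin{itemize}
\item $G$ admits a non-discrete $\sigma$-compact locally compact group topology.
\item $G$ admits a non-discrete Polish locally compact group topology.
\item $G$ is isomorphic to a non-trivial connected algebraic group over $\mathbb{C}$.
\end{itemize}
In particular, a counterexample to Conjecture \ref{CZ} admits no such topology.
\end{corollary}

The theorem also applies to sections of groups which are not simple.

\begin{corollary}
Let $H$ be a $\sigma$-compact locally compact group of finite Morley rank, and let $K\trianglelefteq L$ be closed definable subgroups of $H$. If $L/K$ is simple, then it is either countable or a complex algebraic group.
\end{corollary}

\begin{proof}
The quotient $L/K$ is $\sigma$-compact and locally compact. It has finite Morley rank because it is interpretable in $H$.
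\end{proof}

\begin{remark}
Local compactness cannot be dropped from Theorem \ref{no-tdlc} in favour of a Polish topology: $\PSL_2(\mathbb{C}_p)$ is an uncountable, totally disconnected Polish simple group of finite Morley rank. Nor can finite Morley rank be replaced by finite $c$-dimension, as $\PSL_2(\mathbb{Q}_p)$ shows.
\end{remark}

In Section \ref{dimension}, finiteness of the rank was used beyond $\omega$-stability only through Fact \ref{zilber}(1), and $\sigma$-compactness was used only in Lemma \ref{small-divisible} and Proposition \ref{analytic}. This leaves the following question.

\begin{question}
Does Theorem \ref{thm-intro} hold for simple $\omega$-stable groups of infinite rank? Does it hold for non-discrete locally compact groups which are not $\sigma$-compact?
\end{question}

By Theorem \ref{pro-p}, Corollary \ref{no-open-soluble} and Proposition \ref{nilpotent}, a totally disconnected counterexample to either statement would have an open pro-$p$ subgroup which is not $p$-adic analytic.

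\end{document}
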